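\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eff}{\mathcal{E}}

\begin{document}

\begin{center}
{\bf\LARGE Cold Baryogenesis at Cosmological Wall Speeds:\\[6pt]
An Area Law and a Quench that Evades It}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Cold baryogenesis in a supercooled first-order transition has been studied by
analogy with hybrid inflation and in simulations with wall Lorentz factors
$\gamma\lesssim 8$. Cosmological bubbles reach $\gamma\sim10^{13}$, and we
treat this limit analytically. The yield is that of a homogeneous quench times
an efficiency, the proper volume of the quench front per unit volume of space.
If the transition lasts a time $1/\beta$ and the quench follows nucleation after
a proper time $\tau_0$, the efficiency lies between
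$\frac12(\beta\tau_0)^2K_1(\beta\tau_0)$ and $\frac32\beta\tau_0$. Wall
crossings and reflected thin walls add only logarithms. Provided that collision
regions relax on a microscopic proper time, collisions therefore give an
asymmetry of order $\ln^2\gamma/\gamma$ at most, far too small to be the
observed one. The bubble interior can avoid this suppression. In a nearly
conformal model where the transition switches on a small dilaton tadpole, we
prove for the nonlinear many-bubble solution at infinite $\gamma$ that the
efficiency exceeds $1/4$ when $1\le\beta\tau_0\le2$. Perturbation theory shows
that it tends to one for longer delays. No slow-roll phase is involved.
\end{abstract}

\tableofcontents

\section{Introduction}

A long stage of supercooling dilutes any baryon asymmetry that existed before
it. There are two known ways to produce a new one at the electroweak (EW)
transition with Standard Model baryon number violation alone. The first is
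{\it electroweak baryogenesis} \cite{KRS}. It needs a hot plasma in front of
slow bubble walls, and strong supercooling provides neither. The second is
{\it cold baryogenesis} \cite{GGKS,KT}, in which the Higgs mass squared turns
negative abruptly in an empty universe. It can be simulated from first
principles \cite{TS,TSH,MST}, but it was formulated for a homogeneous quench
at the end of low-scale hybrid inflation.

Konstandin and Servant proposed that bubble collisions in a nearly conformal
transition could take the place of inflation \cite{KS}. They argued that the
collided walls sweep through space a second time and leave the fields ready for
a tachyonic transition, and they adopted the yield of the homogeneous quench.
The idea has recently been tested on the lattice. Bhusal et al.\ \cite{Bhusal}
find that Chern--Simons production falls with the wall Lorentz factor $\gamma$
for very asymmetric vacua, but appears to grow for nearly degenerate ones.
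Kitajima et al.\ \cite{Kitajima} add a dilaton-like singlet and find efficient
production, with no clear trend in $\gamma$, even for asymmetric vacua. Both
studies are limited to $\gamma\lesssim8$, some twelve orders of magnitude below
the cosmological value. Whether a finite asymmetry survives at large $\gamma$
has remained open.

Our aim is to determine this limit without extrapolating. Most of the analysis
is independent of the model. As an illustration we use a canonical dilaton
$\chi$ and the Higgs doublet $\phi$, with
\be\label{eq:V}
V=-\frac{\lambda(\chi)}{4}\chi^4+a(\chi)\,\chi^2\phi^\dagger\phi
+\lambda_H(\phi^\dagger\phi)^2 .
\ee
The couplings $\lambda$ and $a$ run slowly. We take $a$ to be positive at small
$\chi$ and to change sign at a value $\chi_c$ not far below the minimum. The
Higgs is then quenched on the surface $\chi=\chi_c$.

The central point is that baryon number is Lorentz invariant. What counts is
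the {\it proper} volume of the quench surface, and a front can sweep all of
space while having almost none. We write the baryon-to-entropy ratio as
\be\label{eq:Y}
Y=\eff\,Y_{\rm hom},
\ee
where $Y_{\rm hom}$ is the yield of the same quench in a homogeneous universe
and $\eff$ is the proper volume of the front per unit volume of space. The
estimate of \cite{KS} amounts to $\eff=1$. We calculate or bound $\eff$ for
each front that has been invoked, and find that it is tiny unless the quench
is delayed by a sizable fraction of the duration of the transition. We then
show that nearly conformal dynamics can combine such a delay with a fast quench.

Section~\ref{sec:cold} sets up the problem and discusses earlier work.
Section~\ref{sec:fronts} contains the calculation of $\eff$, which is applied
to nearly conformal models in Section~\ref{sec:conf}. The resulting asymmetry
is given in Section~\ref{sec:size}, and we conclude in Section~\ref{sec:concl}.

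\section{Cold baryogenesis and proper volume}\label{sec:cold}

Baryon number is produced at the rate
\be
q\equiv\langle\partial_\mu J_B^\mu\rangle
=\frac{3g^2}{32\pi^2}\,\langle W^a_{\mu\nu}\tilde W^{a\,\mu\nu}\rangle .
\ee
In a tachyonic transition the Higgs field acquires winding, part of which
relaxes by changing the Chern--Simons number \cite{TZ,vdM}. A CP-violating
operator such as $\phi^\dagger\phi\,W\tilde W/M^2$ biases the sign. A
homogeneous quench leaves a baryon density $n_{\rm hom}=\int q\,dt$, built up
during a time $\Delta\tau$ of some tens of inverse Higgs masses.

Suppose instead that the quench takes place on a spacelike surface $\Sigma$
that is flat on the scale $\Delta\tau$. Each element of $\Sigma$ is a
homogeneous quench in its own rest frame, so the baryon number is
$n_{\rm hom}{\rm Vol}(\Sigma)$. If the expansion of the universe is negligible
during the transition, the final entropy is fixed by the vacuum energy and is
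the same as in the homogeneous case. This gives (\ref{eq:Y}). For a front
$t=t_\Sigma({\bf x})$, the efficiency is the spatial average
\be\label{eq:eff}
\eff=\Big\langle\sqrt{1-|\nabla t_\Sigma|^2}\Big\rangle .
\ee
For a timelike front, such as a wall, we again define $\eff$ as its proper
three-volume per unit volume of space. In vacuum, the baryon number per unit
proper volume is then some other microscopic constant. Throughout, $Y$ refers
to the asymmetry produced, before any washout.

We use the standard description of a transition in vacuum \cite{Coleman,GW}.
Spacetime is flat ($\beta\gg H$), and nucleation points $y_i$ are Poisson
distributed with rate $\Gamma(t)\propto e^{\beta t}$. A single bubble is
Lorentz invariant about $y_i$ and fills its future light cone. Points that fall
inside an existing bubble have no effect. The mean number of points in the
past of an event at time $t$ is
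\be
I(t)=\frac{8\pi\Gamma(t)}{\beta^4},\qquad dt=\frac{dI}{\beta I},
\ee
and the false vacuum fraction is $e^{-I}$. With a critical radius
$R_c\ll1/\beta$, the walls collide at $\gamma\sim1/(\beta R_c)$.

Several ingredients of what follows have appeared before. Cheung, Dahlen and
Elor \cite{CDE} showed, for a scalar field that itself carries baryon number,
that the asymmetry of a vacuum bubble grows with its area. They estimated the
same scaling for inelastic collisions and left the case of a trapped false
vacuum to simulations. Strumia \cite{Strumia} argued that inelastic collisions
leave only a fraction $1/\gamma$ of the energy in soft modes. The boost-invariant
description of the collision region is due to Jinno, Konstandin and Takimoto
\cite{JKT}. That the Higgs is already quenched inside a bubble was remarked in
\cite{Kitajima}, and tachyonic particle production during the roll after
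tunnelling is studied in \cite{KSV}. A fast quench driven by an extra scalar,
without bubbles, was constructed in \cite{ESTT}. What we add are the weights
for a random ensemble of bubbles, bounds for fronts of arbitrary shape, the
reflected walls, and a first-order transition in which the suppression is
provably absent.

\section{Fronts in a relativistic first-order phase transition}\label{sec:fronts}

Baryon number violation has been associated with three kinds of front:
\begin{enumerate}[(a)]
\item the first quench, inside the expanding bubbles \cite{Kitajima};
\item the quenches that follow the crossing of two walls \cite{KS,Kitajima};
\item walls that are reflected by a pocket of false vacuum \cite{Bhusal}.
\end{enumerate}
We take them in turn.

We begin with case (a). Let $\tau_i(x)$ be the proper time from $y_i$ to $x$,
let $\hat\tau=\max_i\tau_i$, and write $\xi=\beta\tau$. On the unit hyperboloid,
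\be\label{eq:H3}
\int_{H^3}e^{-\xi u^0}=\frac{4\pi K_1(\xi)}{\xi}.
\ee
The mean number of nucleation points in the past of $x$ with proper time in
$d\tau$ is therefore
\be\label{eq:count}
\Gamma(t)\,\frac{4\pi K_1(\xi)}{\xi}\,\tau^3d\tau
=\beta I\,\frac{\xi^2K_1(\xi)}{2}\,d\tau .
\ee
Since $(\xi^2K_2)'=-\xi^2K_1$, the mean number with proper time above $\tau$ is
$I\xi^2K_2(\xi)/2$. To require $\hat\tau\in d\tau$, we multiply
(\ref{eq:count}) by the probability $\exp(-I\xi^2K_2/2)$ that there is no such
point. Integrating over $t$, the layer $\hat\tau\in d\tau$ has four-volume
\be\label{eq:K12}
\frac{K_1(\xi)}{K_2(\xi)}\,d\tau\le\frac{\xi}{2}\,d\tau
\ee
per unit volume of space. The inequality follows from $K_2=K_0+2K_1/\xi$.
As $d\tau$ is the proper thickness of the layer, $K_1/K_2$ is the efficiency
of the surface $\hat\tau=\tau$.

Call a point {\it isolated} if only one bubble lies in its past. By causality,
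the state at such a point is that of a single bubble. By Lorentz invariance the
rate is then a function $q(\tau)$, however complicated the quantum dynamics of
the gauge and Higgs fields may be. Let $w(\tau)d\tau$ be the four-volume of
isolated points per unit volume of space. Isolated points have $\tau=\hat\tau$,
so (\ref{eq:K12}) bounds $w$ from above. A point with no other nucleation point
in its past is certainly isolated. Multiplying (\ref{eq:count}) by $e^{-I}$ and
integrating over $t$ thus bounds $w$ from below.\footnote{If a bubble is born
with radius $R_c$, it can affect $x$ only if $y_i$ lies in the past of the point
displaced from $x$ by a time $R_c$. This replaces $e^{-I}$ by
$\exp(-Ie^{\beta R_c})$ and multiplies the lower bound by $e^{-\beta R_c}$.}
We obtain
\be\label{eq:iso}
n_B^{\rm iso}=\int_0^\infty q(\tau)\,w(\tau)\,d\tau,\qquad
\frac{\xi^2K_1(\xi)}{2}\le w\le\frac{K_1(\xi)}{K_2(\xi)} .
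\ee
Both bounds tend to $\xi/2$ at small $\xi$. If $\int\tau|q|\,d\tau$ is finite,
dominated convergence gives the limit of large bubbles,
\be\label{eq:area}
n_B^{\rm iso}\simeq\frac{\beta}{2}\int_0^\infty\tau\,q(\tau)\,d\tau .
\ee
For a quench at $\tau_0\gg\Delta\tau$ this is $n_{\rm hom}\,\beta\tau_0/2$.

Where bubbles overlap, the shape of the front is not known. It can be bounded
by a flat-space version of Lorentzian volume comparison (see e.g.\ \cite{TG}).
Let $\tau(x)$ have a unit timelike gradient $u$. Suppose that the flow lines of
$u$, followed backwards, end at $\tau=0$ on a set of dimension at most two, and
that $\Box\tau\le3/\tau$ along them. Let $\Sigma$ be an achronal front with
$0<\tau\le\tau_*$. Its null parts have no volume. Elsewhere its unit normal
obeys $n\cdot u\ge1$. Apply Gauss' theorem to the region swept by the flow lines
between $\tau=0$ and $\Sigma$. No flux enters through the sides or at $\tau=0$,
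so
\be\label{eq:lemma}
{\rm Vol}(\Sigma)\le\int_\Sigma n\cdot u
=\int_{\rm swept}\Box\tau\,d^4x
\le\int_{0<\tau\le\tau_*}\frac{3}{\tau}\,d^4x .
\ee

This applies to $\hat\tau$. Indeed, let $y_i$ give the maximum at $x$, and let
$p$ lie on the segment from $y_i$ to $x$. If $\tau_j(p)>\tau_i(p)$, the reverse
triangle inequality would give $\tau_j(x)>\tau_i(x)$, a contradiction. Hence
$\hat\tau=\tau_i$ on the whole segment, and $\Box\tau_i=3/\tau_i$. Inserting
(\ref{eq:K12}) in (\ref{eq:lemma}), any achronal front with
$0<\hat\tau\le\tau_0$ has $\eff\le3\xi_0/2$, where $\xi_0=\beta\tau_0$. If the
front lies at $\tau_i=\tau_0$ in the isolated regions, (\ref{eq:iso}) supplies a
lower bound, and altogether
\be\label{eq:two}
\boxed{\ \frac{\xi_0^2K_1(\xi_0)}{2}\le\eff_{(a)}
\le\min\Big(1,\frac{3\xi_0}{2}\Big).\ }
\ee

We turn to case (b). Two bubbles at spacelike separation $\ell$ nucleate, in a
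suitable frame, at $t=0$ and $z=\pm\ell/2$. With $s^2=t^2-x_\perp^2$, the metric
is $ds^2-dz^2-s^2dH_2^2$, where $H_2$ is the unit hyperbolic plane \cite{HMS}.
The two cones overlap for $s>|z|+\ell/2$. There we write
\be\label{eq:milne}
s=\frac{\ell}{2}+\tau\cosh\eta,\qquad z=\tau\sinh\eta ,
\ee
so that $\tau\equiv\tau_{12}$ is the proper time since the crossing. Because
$\tau_{1,2}^2=\tau^2+\ell\tau e^{\pm\eta}$, the pulses that travel on with the
two cones also lie at small $\tau_{12}$. Furthermore
\be
\Box\tau=\frac1\tau+\frac{2(s-\ell/2)}{s\,\tau}\le\frac3\tau ,
\ee
so (\ref{eq:lemma}) applies to each pair.

To count pairs, let $X=x-(y_1+y_2)/2$ and $D=y_1-y_2$. The Poisson weight of an
unordered pair is $\frac12\Gamma(t)^2e^{-2\beta X^0}d^4X\,d^4D$. The measure is
$\ell^3s^2\,d\ell\,ds\,dz$ times the invariant measure on two orthogonal unit
vectors, one spacelike and one timelike. A boost in their plane trades them for
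the direction of $X$ and a unit vector orthogonal to $X$. The latter integrates
to $4\pi$, and the former is done with (\ref{eq:H3}). The mean number of pairs
in the past of $x$ is
\be\label{eq:pairs}
dN=\frac{\beta^8I^2}{8}\,\ell^3s^2\,\frac{K_1(\beta L)}{\beta L}\,
d\ell\,ds\,dz,\qquad L=2\sqrt{s^2-z^2}.
\ee
As a check, (\ref{eq:pairs}) integrates to $\frac78\cdot\frac12I^2$. This is
correct, since each of the two causal orderings of a pair has probability
$1/16$.

Put $c=\tau\cosh\eta$, so that $L^2=\ell^2+4\ell c+4\tau^2$. At fixed $\tau$ and
$\eta$ we have $L\,dL=2s\,d\ell$, and
\be\label{eq:pairs2}
dN=\frac{\beta^7I^2}{16}\,\ell^3s\,K_1(\beta L)\,dL\,d\eta\,\tau d\tau .
\ee
From $2s\le\ell+4c$, $\ell(\ell+4c)\le L^2$ and $\ell\le L$ it follows that
\be
\ell^3s\le\frac{[\ell(\ell+4c)]^2}{2}\,\frac{\ell}{\ell+4c}
\le\frac{L^4}{2}\,\frac{L}{L+2\tau e^{|\eta|}} .
\ee
The last factor integrates over $\eta$ to $2\ln(1+L/2\tau)$. The remaining
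weight $y^4K_1(y)/16$, with $y=\beta L$, is normalized and has mean
$45\pi/32<9/2$. Jensen's inequality then gives
\be\label{eq:layer}
\frac{dN}{d\tau}\le\beta^2I^2\,\tau\,\ln\Big(1+\frac{9}{4\beta\tau}\Big).
\ee
Now integrate up to any time $t_f$, at which $I=I_f$, and use
(\ref{eq:lemma}). Every achronal front that lies within a proper time $\tau_*$
of some crossing, whether it is a first collision or a later one, obeys
\be\label{eq:cross}
\boxed{\ \eff_{(b)}\le\frac32\,I_f^2\;\beta\tau_*
\Big[1+\ln\Big(1+\frac{9}{4\beta\tau_*}\Big)\Big].\ }
\ee

The logarithm is really present. As $\tau\to0$ at fixed $\eta$, eq.\
(\ref{eq:pairs2}) becomes $\frac12\beta^2I^2\,\tau d\tau\,d\eta$. First
collisions carry an extra factor $e^{-I}$, and the time integral shows that
their area per unit volume is exactly $\beta/2$. The plateau in $\eta$ ends when
$c\sim1/\beta$. If a boost-invariant collision makes $\nu$ baryons per unit
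area and rapidity, first collisions thus give, to leading logarithm,
\be\label{eq:nu}
n_B^{\rm coll}=\beta\,\nu\,\ln\frac{1}{\beta\tau_*}.
\ee

One need not assume that production is confined to sharp fronts. Suppose only
that
\be\label{eq:relax}
|q(x)|\le q_1(\hat\tau)+\sum_{i<j}q_2(\tau_{ij}),
\ee
with bounded functions $q_{1,2}$ that do not depend on $\beta$. Equations
(\ref{eq:K12}) and (\ref{eq:layer}) give, for the baryons made before $t_f$,
\be\label{eq:general}
|n_B|\le\frac\beta2\int_0^\infty\tau
\Big[q_1(\tau)+I_f^2\,q_2(\tau)\ln\Big(1+\frac{9}{4\beta\tau}\Big)\Big]d\tau .
\ee
If $q_{1,2}$ fall like $\tau^{-p}$ with $p>2$, this is $O(\ln\gamma/\gamma)$.
Even for $1<p<2$, the collision term vanishes like $\gamma^{1-p}$.

Such a decay is our one dynamical assumption about collisions. We have not
proved it for the interacting theory, but there are good reasons for it. At
large $\gamma$ the scalar fields $\Phi$ after a crossing obey \cite{JKT}
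\be
\Phi''+\frac{\Phi'}{\tau}+\frac{\partial V}{\partial\Phi}=0 .
\ee
Neither this equation nor its initial data involve the bubble size, and the
oscillations about the final minimum decay like $\tau^{-1/2}$. In the broken
phase, they become too small to produce Higgs zeros after a microscopic proper
time. If the symmetric phase is restored and the debris thermalizes, it cools
like $T\propto\tau^{-1/3}$ \cite{Bjorken}. The sphaleron rate scales as $T^4$
and the CP-violating chemical potential as
$\mu\propto\partial_\tau\langle\phi^\dagger\phi\rangle\propto T^2/\tau$. Then
$q\propto T^3\mu\propto\tau^{-8/3}$, which is fast enough.

Case (c) is not covered by (\ref{eq:relax}), because reflected walls persist to
macroscopic $\tau_{12}$. We treat them as thin walls of tension $\sigma$ in the
two-bubble geometry, with false vacuum in $|z|<z(s)$. The action of one wall is
proportional to $-\int ds\,s^2[\sigma\sqrt{1-z'^2}+\Delta V z]$. With
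$z'=\tanh\psi$, $R_c=3\sigma/\Delta V$ and the wall's proper time $\tau_w$, its
equation of motion takes the two forms
\be\label{eq:wall}
\frac{d}{ds}\big(s^2\sinh\psi\big)=-\frac{3s^2}{R_c},\qquad
\frac{d\psi}{d\tau_w}=-\frac{3}{R_c}-\frac2s\sinh\psi .
\ee
On the way out, $\psi>0$ and $|d\psi/d\tau_w|\ge3/R_c$. On the way back, the
first form gives $|\sinh\psi|<s/R_c$, and so $|d\psi/d\tau_w|>1/R_c$. Moreover
\be
\frac{d}{d\tau_w}\Big(\cosh\psi+\frac{3z}{R_c}\Big)=-\frac2s\sinh^2\psi\le0 ,
\ee
so the wall returns to $z=0$ no faster than it left. Since
$ds=\cosh\psi\,d\tau_w$, a bounce that starts with rapidity $\psi_n$ has
\be\label{eq:bounce}
\Delta\tau_w\le\frac43R_c\,\psi_n,\qquad \Delta s\le\frac43R_c\sinh\psi_n .
\ee
The wall covers a macroscopic distance in a proper time that is only
logarithmic in $\gamma$.

The walls first meet at $s_c\simeq\ell/2$, with $\sinh\psi_*=s_c/R_c$. Each
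collision radiates some energy. Let it reduce $\sinh\psi$ by a factor
$\kappa<1$ or more, so that $\sinh\psi_n\le\kappa^n\sinh\psi_*$. (In an example
of \cite{JKT}, the first collision radiates about a quarter of the energy,
almost independently of $\gamma$.) Summing (\ref{eq:bounce}) over all bounces
gives $s\le C_\kappa s_c$, with $C_\kappa=(3+\kappa)/(3-3\kappa)$, and
\be
\sum_{n\ge1}\psi_n\le\frac{1}{\ln(1/\kappa)}\int_0^{\psi_*}\psi\coth\psi\,d\psi
\le\frac{\psi_*(\psi_*+2)}{2\ln(1/\kappa)} .
\ee
Each element of collision area launches two walls, whose area grows by at most
$C_\kappa^2$. With the area density $\beta/2$ found above,
\be\label{eq:refl}
\boxed{\ \eff_{(c)}\le\frac{2C_\kappa^2}{3\ln(1/\kappa)}\;\beta R_c\,
\big\langle\psi_*(\psi_*+2)\big\rangle
=O\Big(\frac{\ln^2\gamma}{\gamma}\Big),\ }
\ee
where the average is over $\ell$. This holds as long as third bubbles do not
change the motion (\ref{eq:wall}) substantially. The $O(\ln\gamma)$ relativistic
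recollisions each add a term like (\ref{eq:nu}), which does not alter the
scaling. It was suggested in \cite{Bhusal} that transitions which follow the
reflected walls could give an unsuppressed asymmetry, since these walls sweep a
large fraction of space. Time dilation prevents this.

\section{Prompt and delayed quenches in nearly conformal models}\label{sec:conf}

By (\ref{eq:two}), the first quench is efficient only if it is late. To produce
winding it must also be fast. A nearly conformal potential separates these two
time scales, because the dilaton spends nearly all of its time at small values
and then rolls quickly.

Consider first the usual case, in which the dilaton itself tunnels. At constant
$\lambda$, the bounce of radius $\rho$ \cite{Fubini} continues into the bubble as
\be\label{eq:fubini}
\chi=\frac{\chi_r}{1-\tau^2/\rho^2},\qquad
\chi_r=\frac{\sqrt{8/\lambda}}{\rho},\qquad
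\chi'^2=\frac\lambda2\,\chi^4\Big(1-\frac{\chi_r}{\chi}\Big).
\ee
The radius is selected by the breaking of scale invariance and is typically of
order the inverse nucleation temperature. For strong supercooling,
$\chi_r\ll\chi_c$. The quench then occurs at $\tau_0\simeq\rho$, and the
dilaton has the speed of a homogeneous roll from the top of the potential.

The statement about the speed survives the running of $\lambda$. The quantity
$E=\frac12\chi'^2+V$ starts negative and obeys $E'=-3\chi'^2/\tau$, so
$\chi'^2\le2|V|$. If $\chi$ reaches $2\chi_r$ at $\tau_1\simeq\rho/\sqrt2$, then
\be
|E(\chi_c)|\le|V(2\chi_r)|+\frac{3}{\tau_1}\int_{2\chi_r}^{\chi_c}\sqrt{2|V|}\,d\chi ,
\ee
which is a fraction $O(\chi_r/\chi_c)$ of $|V(\chi_c)|$. For
$\rho\gg\Delta\tau$, the bubble interior is therefore locally the waterfall of
hybrid inflation.\footnote{If $a<0$ at all $\chi$, the Higgs may condense near
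$\chi_r$ and follow the dilaton. Equation (\ref{eq:iso}) still holds, but the
relevant $n_{\rm hom}$ is not that of a quench at the EW scale.} Writing
$\Gamma=A\rho^{-4}e^{-S}$ and evaluating it at $I=1$, eq.\ (\ref{eq:area}) gives
\be\label{eq:prompt}
\eff=\frac{\beta\rho}{2}=\frac12\,(8\pi A)^{1/4}\,e^{-S/4}.
\ee
A prompt quench is suppressed by the fourth root of the tunnelling probability.

The suppression arises because one length sets both the size of the critical
bubble and the delay. To separate them, let the transition take place in
another sector, whose latent heat is small compared with that of the dilaton.
Suppose that its order parameter vanishes in the false vacuum and gives the
dilaton a small tadpole $J>0$ in the true one. We send its walls to infinite
Lorentz factor, so that the true vacuum is the union $U$ of the light cones.
Before the quench, the classical dilaton obeys
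\be\label{eq:tad}
\Box\chi=\lambda\chi^3+J\,{\bf 1}_U,\qquad \chi=0\ \text{ outside } U .
\ee
We take $\lambda$ small and constant, so that direct tunnelling, with
$S=8\pi^2/3\lambda$, is negligible.

For one bubble, put $\chi=(J/\lambda)^{1/3}f(r)$ with
$r=(\lambda J^2)^{1/6}\tau$. Then $f''+3f'/r=f^3+1$ and $f(0)=f'(0)=0$. The
function $f$ increases, so
$r^3f'=\int_0^r\tilde r^3(f^3+1)\,d\tilde r\le r^4(f^3+1)/4$. Hence
\be
\tfrac14(f^3+1)\le f''\le f^3+1 .
\ee
Multiplying by $f'$ and integrating, $f$ diverges at a point between $r_0$ and
$2r_0$, where $r_0=\int_0^\infty df/\sqrt{2f+f^4/2}\simeq2.5$. For
$\chi_c\gg(J/\lambda)^{1/3}$ the delay is therefore
\be\label{eq:delay}
\tau_0=r_*\,(\lambda J^2)^{-1/6},\qquad 2.4<r_*<5 .
\ee
It is unrelated to the critical radius and grows without limit as $J\to0$. The
speed at the quench remains $\chi'^2\simeq\lambda\chi_c^4/2$, independently of
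$J$.

In this model all collisions can be included, by a positivity argument of the
kind used for blow-up surfaces in \cite{CF}. The retarded Green function
$G=\delta(t-|{\bf x}|)/4\pi|{\bf x}|$ is non-negative. The iteration
\be
\chi_{n+1}=G*(\lambda\chi_n^3+J{\bf 1}_U),\qquad\chi_0=0,
\ee
increases to the solution, and each step is non-decreasing in $U$. Enlarging $U$
can therefore only increase $\chi$. This has two consequences.

First, a future-directed causal translation maps $U$ into itself, so $\chi$
cannot decrease along any causal direction. The front $\chi=\chi_c$ is thus
achronal. Also, $\chi<\chi_c$ throughout the past of any point ahead of the
front, so the dynamics after the quench cannot affect its location. Second,
$U$ contains each single cone, so $\chi$ is at least as large as each one-bubble
solution. The front therefore lies in $0<\hat\tau\le\tau_0$. At isolated points
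it lies exactly at $\tau_0$.

These are the hypotheses of (\ref{eq:two}), which consequently holds for the
full nonlinear solution with arbitrarily many bubbles. The function
$\xi^2K_1(\xi)/2$ has a single maximum, and equals $0.30$ at $\xi=1$ and $0.28$
at $\xi=2$. Hence
\be\label{eq:quarter}
\boxed{\ \eff>\frac14\quad\text{for}\quad1\le\beta\tau_0\le2,
\quad\text{at }\gamma=\infty .\ }
\ee
The proof of (\ref{eq:two}) for this model uses only that the force on $\chi$
vanishes at the origin and increases up to $\chi_c$. It therefore also covers a
running $\lambda$ with this property.

For $\beta\tau_0\gg1$ the lower bound is no longer useful, but perturbation
theory is. On scales above $1/\beta$, the source is
$J\theta(t)-J\delta(t)\,\delta t_U({\bf x})$. The fluctuation $\delta t_U$ of
the arrival time of the walls is white noise with power $P\sim\beta^{-5}$. Let
$\bar\chi(t)$ be the homogeneous solution, which diverges at $t_0\sim\tau_0$.
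Each mode obeys
\be
\delta\ddot\chi+(k^2-3\lambda\bar\chi^2)\,\delta\chi=0,\qquad
\delta\chi(0)=0,\quad\delta\dot\chi(0)=-J\,\delta t_U .
\ee
Near $t_0$ we have $3\lambda\bar\chi^2\simeq6/(t_0-t)^2$. The growing solution
is proportional to $\dot{\bar\chi}\simeq\sqrt{2/\lambda}\,(t_0-t)^{-2}$, so it
displaces the front by an amount $F(kt_0)\,\delta t_U$, with $F(0)=1$. This
behaviour is familiar from conformal rolling \cite{Rubakov}.

For $kt_0\gg1$, the mode oscillates with amplitude $J\delta t_U/k$ until
$k(t_0-t)\sim1$. It then grows like $[k(t_0-t)]^{-2}$. Comparison with
$\dot{\bar\chi}$ gives $F=O(J\sqrt\lambda/k^3)=O((kt_0)^{-3})$. The mean square
slope of the front converges, and to lowest order (\ref{eq:eff}) becomes
\be\label{eq:one}
\eff=1-\frac12\int\frac{d^3k}{(2\pi)^3}\,k^2F^2P
=1-O\big((\beta\tau_0)^{-5}\big).
\ee
Here the homogeneous yield is recovered in full. The roll takes much less than
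a Hubble time if $\beta^{-1}\ll\tau_0\ll H^{-1}$, so Hubble friction plays no
role.

\section{Size of the baryon asymmetry}\label{sec:size}

For the operator $\phi^\dagger\phi\,W\tilde W/M^2$ we take the homogeneous
yield and the electron dipole moment in the form used in \cite{KS}, which is
based on \cite{TSH} and \cite{LRT}:
\be
Y_{\rm hom}\simeq3\times10^{-3}\,\frac{v^2}{M^2},\qquad
\frac{d_e}{e}\simeq\frac{m_e\sin^2\theta_W}{8\pi^2M^2}\,\ln\frac{M^2}{m_H^2}.
\ee
The first is an order-of-magnitude input that depends on the Higgs mass and the
speed of the quench \cite{MST}. The present limit
$|d_e|<4.1\times10^{-30}\,e\,$cm \cite{JILA} requires $M\gtrsim300$~TeV, and so
$Y_{\rm hom}\lesssim2\times10^{-9}$. The observed $Y\simeq8.7\times10^{-11}$
then calls for
\be\label{eq:need}
\eff\gtrsim0.04 .
\ee

Prompt reheating below the sphaleron freeze-out temperature of about $130$~GeV
\cite{DRT} implies $H\lesssim2.4\times10^{-14}$~GeV. We take this value and
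$\beta/H=100$. We also take $\tau_0=\tau_*=10$~GeV$^{-1}$, which is more than a
thousand inverse Higgs masses, together with $I_f=10$, $R_c=0.1$~GeV$^{-1}$ and
$\kappa=3/4$. Equations (\ref{eq:prompt}), (\ref{eq:cross}) and
(\ref{eq:refl}) give
\be
\eff_{(a)}\simeq10^{-11},\qquad
\eff_{(b)}\lesssim10^{-7},\qquad
\eff_{(c)}\lesssim2\times10^{-8}.
\ee
Each such front misses (\ref{eq:need}) by at least five orders of magnitude,
if its yield per proper volume is comparable to $n_{\rm hom}$. With prompt
quenches, (\ref{eq:prompt}) would need $S\lesssim10+\ln(8\pi A)$, whereas an EW
transition typically has $S\gtrsim100$.

The delayed quench satisfies (\ref{eq:need}), by (\ref{eq:quarter}) and
(\ref{eq:one}). With the inputs above it reaches the observed asymmetry for $M$
between about $300$ and $700$~TeV at $\beta\tau_0\simeq1$, and up to about
$1400$~TeV for long delays. Long delays are also the safest against washout. The
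front is then nearly flat and launches no relativistic flows, whose collisions
could heat the plasma above the mean reheating temperature.

There is no conflict between these numbers and the large rates seen in three
dimensions on the lattice. For simultaneous nucleation, the surface
$\hat\tau=\tau_0$ has $\eff=\langle\tau_0/\sqrt{\tau_0^2+r^2}\rangle$, where
$r$ is the distance to the nearest centre. This is not small when bubbles
collide at a few times their initial size. Between $\gamma=4$ and $6$, the range
of \cite{Kitajima}, $\ln\gamma/\gamma$ falls by only $14\%$ and
$\ln^2\gamma/\gamma$ even rises. Nor does a growing Chern--Simons variance
establish a volume effect. If bubbles of radius $R$ each contribute
$N_{CS}\sim\pm R^2$, the variance per unit volume grows like $R\propto\gamma$,
as suggested in \cite{Bhusal}, while the net density is at most of order $1/R$.

We do not account for the growth that \cite{Bhusal} also finds in the
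$(1+1)$-dimensional abelian model. There the anomaly is linear in the electric
field, which a trapped region can sustain, so (\ref{eq:relax}) may fail. This
has no direct counterpart in the symmetric two-bubble solution in $3+1$
dimensions. Its gauge field has only $s$ and $z$ components, and $W\tilde W$
vanishes.

\section{Conclusion}\label{sec:concl}

The efficiency of cold baryogenesis in a first-order transition is set by the
proper volume of the fronts on which the Higgs is quenched. For the first
quench we have bounded it from both sides, and have calculated the contribution
of isolated bubbles exactly in the cosmological limit. Wall crossings and
reflected walls enhance the resulting area law only by logarithms. The
collision mechanism of \cite{KS} then falls short by many orders of magnitude,
and the rates measured in \cite{Bhusal,Kitajima} cannot be carried over to large
$\gamma$.

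The broader idea of \cite{KS}, that nearly conformal dynamics can replace
slow-roll inflation, holds in a different form. The dilaton can wait for the
duration of the transition and then quench the Higgs abruptly. In the model
(\ref{eq:tad}) the efficiency is of order one at infinite wall Lorentz factor,
with all collisions included.

These statements do not all have the same standing. The bounds
(\ref{eq:two}), (\ref{eq:cross}) and (\ref{eq:quarter}) are proved within the
stated nucleation model, (\ref{eq:refl}) holds for thin walls in the two-bubble
geometry, and (\ref{eq:one}) is perturbative. Turning the collision bounds into
a bound on the asymmetry requires the relaxation assumption (\ref{eq:relax}).
We have not treated walls that are slowed by a plasma. Finally, (\ref{eq:tad})
is not a complete model of the weak scale. It requires any mass of the dilaton
near the origin, including thermal and QCD contributions, to be below
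$1/\tau_0$, and hence very deep supercooling.

The remaining numerical work no longer involves the bubble size. A homogeneous
simulation of (\ref{eq:V}) would determine $n_{\rm hom}$. A boost-invariant one
would determine $\nu$ and test (\ref{eq:relax}). The formulas above convert
both into cosmological abundances.

\begin{thebibliography}{99}
\bibitem{KRS} V.~A.~Kuzmin, V.~A.~Rubakov and M.~E.~Shaposhnikov,
Phys.\ Lett.\ B {\bf 155} (1985) 36.
\bibitem{GGKS} J.~Garc\'ia-Bellido, D.~Grigoriev, A.~Kusenko and
M.~Shaposhnikov, Phys.\ Rev.\ D {\bf 60} (1999) 123504.
\bibitem{KT} L.~M.~Krauss and M.~Trodden, Phys.\ Rev.\ Lett.\ {\bf 83} (1999) 1502.
\bibitem{TS} A.~Tranberg and J.~Smit, hep-ph/0310342.
\bibitem{TSH} A.~Tranberg, J.~Smit and M.~Hindmarsh, hep-ph/0610096.
\bibitem{MST} Z.-G.~Mou, P.~M.~Saffin and A.~Tranberg, arXiv:1703.01781 and
arXiv:1711.04524.
\bibitem{KS} T.~Konstandin and G.~Servant, JCAP {\bf 07} (2011) 024,
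arXiv:1104.4793.
\bibitem{Bhusal} N.~Bhusal, S.~Blasi, M.~Cataldi, A.~Chatrchyan, M.~Gorghetto
and G.~Servant, arXiv:2508.21825.
\bibitem{Kitajima} N.~Kitajima, S.~Nakagawa, Y.~Nakai, Y.~Wang and J.~Xu,
arXiv:2610.09257.
\bibitem{TZ} N.~Turok and J.~Zadrozny, Phys.\ Rev.\ Lett.\ {\bf 65} (1990) 2331.
\bibitem{vdM} M.~van der Meulen, D.~Sexty, J.~Smit and A.~Tranberg,
hep-ph/0511080.
\bibitem{Coleman} S.~Coleman, Phys.\ Rev.\ D {\bf 15} (1977) 2929.
\bibitem{GW} A.~H.~Guth and E.~J.~Weinberg, Phys.\ Rev.\ D {\bf 23} (1981) 876.
\bibitem{CDE} C.~Cheung, A.~Dahlen and G.~Elor, arXiv:1205.3501.
\bibitem{Strumia} A.~Strumia, arXiv:2610.36160.
\bibitem{JKT} R.~Jinno, T.~Konstandin and M.~Takimoto, arXiv:1906.02588.
\bibitem{KSV} M.~Kulejewski, B.~\'Swie\.zewska and J.~van de Vis,
arXiv:2609.26767.
\bibitem{ESTT} K.~Enqvist, P.~Stephens, O.~Taanila and A.~Tranberg,
arXiv:1005.0752.
\bibitem{TG} J.-H.~Treude and J.~D.~E.~Grant,
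Ann.\ Global Anal.\ Geom.\ {\bf 43} (2013) 233.
\bibitem{HMS} S.~W.~Hawking, I.~G.~Moss and J.~M.~Stewart,
Phys.\ Rev.\ D {\bf 26} (1982) 2681.
\bibitem{Bjorken} J.~D.~Bjorken, Phys.\ Rev.\ D {\bf 27} (1983) 140.
\bibitem{Fubini} S.~Fubini, Nuovo Cim.\ A {\bf 34} (1976) 521.
\bibitem{CF} L.~A.~Caffarelli and A.~Friedman,
Trans.\ Amer.\ Math.\ Soc.\ {\bf 297} (1986) 223.
\bibitem{Rubakov} V.~A.~Rubakov, arXiv:0906.3693.
\bibitem{LRT} A.~Lue, K.~Rajagopal and M.~Trodden,
Phys.\ Rev.\ D {\bf 56} (1997) 1250.
\bibitem{JILA} T.~S.~Roussy et al., Science {\bf 381} (2023) 46.
\bibitem{DRT} M.~D'Onofrio, K.~Rummukainen and A.~Tranberg,
Phys.\ Rev.\ Lett.\ {\bf 113} (2014) 141602.
\end{thebibliography}

\end{document}
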